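\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}
\newcommand{\Hn}[1]{\mathbf{H}_{#1}\mathfrak{F}}
\newcommand{\T}{\mathfrak{T}}

\title{Commuting subgroups and Kropholler's hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kropholler's class $\HF$ is built from finite groups by iterating actions on finite-dimensional contractible complexes. We prove that a non-trivial finitely generated group containing its own direct square never belongs to $\HF$. For instance, the Basilica group, which is torsion-free, residually finite, and amenable, lies outside $\HF$. The method also bounds from below the height of a group in the hierarchy. We deduce that the $n$-fold iterated wreath product of $\mathbb{Z}$ has height exactly $n$, so the hierarchy does not collapse on soluble groups. Finally, we show that a group of piecewise projective homeomorphisms of the line is locally in $\HF$ if and only if it is elementary amenable. All these results come from a fixed-point theorem for direct products acting on acyclic complexes, which needs no torsion, no curvature, and no finiteness property beyond finite generation.
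\end{abstract}

\tableofcontents

\section{Introduction}

A group acting on a finite-dimensional contractible complex can be regarded as assembled from its cell-stabilisers. By repeating this operation, starting from finite groups, Kropholler \cite{Kro93, Kro95} obtained a class of groups in which many cohomological statements can be proved by transfinite induction. Showing that a group belongs to this class only requires exhibiting some actions. Showing that it does not, or that it needs many steps, requires a fixed-point theorem valid for arbitrary contractible complexes, and few such theorems are available. In this article, we prove one for groups with many commuting subgroups.

\medskip \noindent
Throughout, a \emph{$G$-complex} is a CW-complex with a cellular action of $G$ in which the stabiliser of each cell fixes it pointwise. It is \emph{acyclic} if it has the homology of a point over some field. Following the convention of \cite{JKL},
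\begin{itemize}
	\item $\Hn{0}$ is the class of finite groups;
	\item $G \in \Hn{\alpha+1}$ if there is a finite-dimensional contractible $G$-complex all of whose cell-stabilisers belong to $\Hn{\alpha}$;
	\item $\Hn{\lambda}:= \bigcup_{\alpha<\lambda} \Hn{\alpha}$ for every limit ordinal $\lambda$.
\end{itemize}
These classes increase with $\alpha$ and are closed under taking subgroups. Their union is denoted by $\HF$, and the \emph{height} of a group $G \in \HF$ is the least $\alpha$ such that $G \in \Hn{\alpha}$. A group belongs to $\LHF$ if all its finitely generated subgroups belong to $\HF$. The class $\HF$ contains the groups of finite virtual cohomological dimension, the countable linear groups, and the countable elementary amenable groups \cite{Kro93, Kro95}.

\paragraph{State of the art.} The examples of groups outside $\HF$ in the literature come from three arguments.

The first one uses finiteness properties. A torsion-free group of type $\mathrm{FP}_\infty$ in $\HF$ has finite cohomological dimension \cite{Kro93}. By \cite{BG}, this excludes Thompson's group $F$, and with it every group containing $F$.

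The second one uses torsion. Smith theory and a Helly-type argument are combined in \cite{ABJLMS} to construct infinite finitely generated groups with a global fixed point in every finite-dimensional contractible complex.

The third one uses gaps among the dimensions of subgroups, which are constrained in $\HF$ by \cite{Pet}. In this way, Gandini \cite{Gan} excluded the first Grigorchuk group, and he raised the problem of deciding which branch groups belong to $\HF$. He observed that an infinite finitely generated group containing its square has infinite rational cohomological dimension. However, his criterion for lying outside $\HF$ asks that the group be commensurable with a proper power of itself, and that \emph{every} finitely generated subgroup be commensurable with a power of the group. More recently, Fournier-Facio and Sun \cite{FS} constructed torsion-free Tarski monsters of infinite dimension, which fix a point in every finite-dimensional contractible complex.

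Both $F$ and the Grigorchuk group contain a finitely generated subgroup that contains its own square, and one may ask whether this feature alone is an obstruction. The Basilica group is a natural test case. It has the same feature, but it is not finitely presented, it has no torsion, and it contains subgroups of every finite dimension.

Concerning heights, Januszkiewicz, Kropholler and Leary \cite{JKL} proved that the hierarchy is strict at every countable ordinal, and torsion-free examples are given in \cite{FS}. Both constructions rely on small cancellation. Much less is known for amenable groups. It is shown in \cite{JKL} that a finitely generated soluble group of derived length $n$ has height at most $n$, and that some countable metabelian group has height $3$. To our knowledge, no countable soluble group was known to have height more than $3$.

Finally, several fixed-point theorems for direct products precede ours. Bridson \cite{Bri} deduces one from Helly's theorem for commuting groups acting on finite-dimensional CAT(0) spaces. For $\mathbb{R}$-acyclic complexes, \cite[Theorem~6.14]{BBBS} shows that some factor has a finite orbit when there are sufficiently many factors, all with property $(\mathrm{T})$ and suitable higher finiteness properties. Commensurating actions of products of finitely generated groups are studied in \cite{MNZ}. In coarse geometry, a cohomological argument in \cite{FDC} shows that infinite finitely generated groups quasi-isometric to their squares do not have finite decomposition complexity.

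\paragraph{Main results.} We prove that containing one's own square is indeed an obstruction, in a strong sense.

\begin{thm}\label{thm:Square}
Let $G$ be a non-trivial finitely generated group that contains a subgroup isomorphic to $G \times G$. In every finite-dimensional acyclic $G$-complex, some cell-stabiliser contains a subgroup isomorphic to $G$. Consequently, $G$ does not belong to $\LHF$.
\end{thm}

\noindent
This gives a common proof for Thompson's group $F$ and the Grigorchuk group, and it applies to the finitely generated group isomorphic to its square constructed in \cite{TJ}. More generally, Theorem~\ref{thm:Height} bounds the height of any group from below by the ordinal height of the towers of commuting finitely generated subgroups that it contains. Here are some consequences.
\begin{itemize}
	\item The Basilica group and the $p$-Basilica groups do not belong to $\LHF$; see Corollary~\ref{cor:Basilica}. To our knowledge, these are the first torsion-free amenable examples.
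	\item No weakly branch group with finitely generated rigid vertex-stabilisers belongs to $\LHF$; see Corollary~\ref{cor:WeaklyBranch}. This covers the finitely generated case of Gandini's problem, but it needs no finite-index condition and no self-similarity.
	\item The $n$-fold iterated wreath product $(\cdots (\mathbb{Z} \wr \mathbb{Z}) \wr \cdots ) \wr \mathbb{Z}$ has height exactly $n$; see Corollary~\ref{cor:Wreath}. So the bound of \cite{JKL} is sharp for every derived length.
	\item Every countable successor ordinal is the height of a countable elementary amenable group; see Corollary~\ref{cor:EA}.
\end{itemize}

\noindent
For groups of piecewise projective homeomorphisms of the line, we obtain a complete characterisation. This family contains the groups of piecewise linear homeomorphisms of the interval and the groups studied in \cite{Mon}.

\begin{thm}\label{thm:PP}
A group of piecewise projective homeomorphisms of $\mathbb{R}$ belongs to $\LHF$ if and only if it is elementary amenable.
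\end{thm}

\noindent
The source of all these statements is the following fixed-point theorem, of which Theorem~\ref{thm:Product} is a more precise version.

\begin{thm}\label{thmIntro:Product}
Let $G=G_1 \times \cdots \times G_n$ be a product of finitely generated groups and let $X$ be an acyclic $G$-complex of dimension $d$. There exists a cell $\sigma$ such that, for all but at most $2d$ indices $i$, the commutator subgroup of some finite-index subgroup of $G_i$ fixes~$\sigma$.
\end{thm}

\noindent
In an arbitrary acyclic complex, fixed-point sets may be disconnected or have homology, so Helly's theorem cannot be applied to them. We work instead with the cellular chain complex, and we test it against a Koszul complex built from finite generating sets of the factors. Each factor that moves a cell to infinity independently of the previous factors raises by one the first degree in which the corresponding permutation module has cohomology. The trivial module has cohomology in degree zero, so this cannot happen $d+1$ times for every cell.

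\section{Actions of direct products}

\noindent
In this section, we fix finitely generated groups $G_1, \ldots, G_n$ and we set $G:=G_1 \times \cdots \times G_n$. For $J \subset [n]:=\{1, \ldots, n\}$, we denote by $G_J$ the normal subgroup $\prod_{j \in J} G_j$. Our goal is the following statement.

\begin{thm}\label{thm:Product}
Let $X$ be an acyclic $G$-complex of dimension $d$. There exists a cell whose stabiliser $H$ satisfies the following two assertions:
\begin{itemize}
	\item[(i)] there is a set $J \subset [n]$ of size at most $d$ such that $G_i \cap G_JH$ has finite index in $G_i$ for every $i \notin J$;
	\item[(ii)] for all but at most $2d$ indices $i$, there is a finite-index subgroup $L_i \leq G_i$ such that $[L_i,L_i] \leq H$.
\end{itemize}
\end{thm}

\noindent
Section~\ref{section:Koszul} introduces the Koszul complex and proves a vanishing lemma for its cohomology. The theorem is deduced in Section~\ref{section:ProofProduct}.

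\subsection{Koszul complexes and escaping sequences}\label{section:Koszul}

\noindent
Fix a field $k$ and, for every $i \in [n]$, a non-empty finite generating set $S_i$ of $G_i$. For $I \subset [n]$, set $S_I:= \prod_{i \in I} S_i$; in particular, $S_\emptyset$ is a point. Given a $kG$-module $M$, we define a cochain complex $K(M)$ by
$$K(M)^q:= \bigoplus_{|I|=q} M^{S_I}, \qquad \delta f \left( (s_i)_{i \in I} \right) := \sum_{j \in I} (-1)^{|\{i \in I \mid i<j\}|} (s_j-1) \cdot f \left( (s_i)_{i \in I \setminus \{j\}} \right).$$
We have $\delta^2=0$ because distinct factors commute. This is the complex of equivariant $M$-valued cellular cochains on the product of the Cayley graphs of the $G_i$, so up to isomorphism it does not depend on the order of the factors. We write $h^q(M)$ for its cohomology in degree $q$. Each term of $K(M)$ is a \emph{finite} direct sum of copies of $M$, hence:

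\begin{fact}\label{fact:Koszul}
The functor $K$ is exact and commutes with arbitrary direct sums. Moreover, $h^0(M)=M^G$. \qed
\end{fact}

\noindent
Ordinary group cohomology need not commute with direct sums for groups that are merely finitely generated. This is the reason for working with $K$.

\begin{definition}
Let $\Omega$ be a $G$-set. A sequence $(i_1, \ldots, i_r)$ of pairwise distinct indices in $[n]$ is \emph{escaping} for $\Omega$ if, for every $1 \leq j \leq r$, all the orbits of $G_{i_j}$ in the quotient $G_{\{i_1, \ldots, i_{j-1}\}} \backslash \Omega$ are infinite.
\end{definition}

\noindent
An initial segment of an escaping sequence is escaping. When $\Omega=G/H$, the quotient $G_J \backslash \Omega$ is $G/G_JH$. Since $G_i$ is normal in $G$, all its orbits in this quotient have the same size, namely $[G_i : G_i \cap G_JH]$. Thus:

\begin{fact}\label{fact:Escaping}
Let $(i_1, \ldots, i_r)$ be escaping for $G/H$, let $J:=\{i_1, \ldots, i_r\}$, and let $i \notin J$. Then $(i_1, \ldots, i_r,i)$ is escaping if and only if $G_i \cap G_JH$ has infinite index in $G_i$. \qed
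\end{fact}

\noindent
A $kG$-module $M$ is \emph{graded} by a $G$-set $\Omega$ if it decomposes as a direct sum of vector spaces $\bigoplus_{\omega \in \Omega} M_\omega$ with $gM_\omega=M_{g \omega}$ for all $g \in G$ and $\omega \in \Omega$. For instance, the permutation module $k\Omega$ is graded by $\Omega$. The next lemma is a relative of the classical fact that a product of two infinite finitely generated groups is one-ended.

\begin{lemma}\label{lem:Vanishing}
Let $M$ be a $kG$-module graded by a $G$-set $\Omega$. If $\Omega$ admits an escaping sequence of length $r$, then $h^q(M)=0$ for every $q<r$.
\end{lemma}

\begin{proof}
We argue by induction on $r$, for all products of finitely generated groups at once. There is nothing to prove if $r=0$. Let $(i_1, \ldots, i_r)$ be escaping, with $r \geq 1$. Up to reordering the factors, $i_1=1$. Set $G':=G_2 \times \cdots \times G_n$ and let $K'$ denote the Koszul functor of $G'$. Because $G'$ commutes with $G_1$, the map
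$$\varepsilon : M \to M^{S_1}, \qquad m \mapsto \left( (s-1)m \right)_{s \in S_1}$$
is a morphism of $kG'$-modules. An element of its kernel is fixed by $G_1$, so its support is a finite $G_1$-invariant subset of $\Omega$. All the $G_1$-orbits in $\Omega$ being infinite, $\varepsilon$ is injective. Let $N$ denote its cokernel.

\medskip \noindent
Separating the subsets $I \subset [n]$ that contain $1$ from the others, we find
$$K(M)^q= K'(M)^q \oplus K'\left( M^{S_1} \right)^{q-1} \quad \text{and} \quad \delta(f,g)= (\delta' f, \varepsilon f - \delta' g).$$
In other words, $K(M)$ is, up to a shift, the mapping cone of $K'(\varepsilon)$. Since $K'$ is exact, $K'(\varepsilon)$ is injective with cokernel $K'(N)$. Therefore,
\begin{equation}\label{eq:Shift}
h^q(M) \simeq H^{q-1} \left( K'(N) \right) \text{ for every } q \geq 0.
\end{equation}
For every orbit $O \in G_1 \backslash \Omega$, the subspace $M_O:= \bigoplus_{\omega \in O} M_\omega$ is $G_1$-invariant, so $\varepsilon$ sends $M_O$ into $M_O^{S_1}$. As $S_1$ is finite, $M^{S_1}$ is the direct sum of the $M_O^{S_1}$. Hence
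$$N= \bigoplus_{O \in G_1 \backslash \Omega} M_O^{S_1}/ \varepsilon(M_O),$$
which is a grading of $N$ by the $G'$-set $G_1 \backslash \Omega$. The sequence $(i_2, \ldots, i_r)$ is escaping for this $G'$-set. By induction, the cohomology of $K'(N)$ vanishes in degrees $<r-1$, and we conclude thanks to~\eqref{eq:Shift}.
\end{proof}

\subsection{Proof of the fixed-point theorem}\label{section:ProofProduct}

\noindent
We first find a cell that cannot escape in too many directions. The argument is the usual depth count along a finite exact complex, as in the acyclicity lemma of \cite{PS}.

\begin{prop}\label{prop:Cell}
Every finite-dimensional acyclic $G$-complex contains a cell $\sigma$ such that all the escaping sequences for the orbit $G \cdot \sigma$ have length at most $\dim(\sigma)$.
\end{prop}

\begin{proof}
Let $X$ be a $G$-complex of dimension $d$ that is acyclic over $k$. Its augmented cellular chain complex
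$$0 \to C_d \to \cdots \to C_1 \to C_0 \to k \to 0$$
is an exact sequence of $kG$-modules, and $C_p$ is the direct sum of the permutation modules on the orbits of $p$-cells. Assume for contradiction that, for every $p$, each orbit of $p$-cells admits an escaping sequence of length $p+1$. Lemma~\ref{lem:Vanishing} and Fact~\ref{fact:Koszul} give $h^p(C_p)=0$ for every $0 \leq p \leq d$.

\medskip \noindent
Set $Z_{-1}:=k$ and, for $p \geq 0$, let $Z_p$ denote the kernel of the map leaving $C_p$. For every $0 \leq p \leq d$, we have an exact sequence $0 \to Z_p \to C_p \to Z_{p-1} \to 0$. Because $K$ is exact, it yields an exact sequence
$$0=h^p(C_p) \to h^p(Z_{p-1}) \to h^{p+1}(Z_p).$$
By composing these injections, we embed $h^0(k)=k$ into $h^{d+1}(Z_d)$. But $Z_d=0$, a contradiction.
\end{proof}

\noindent
It remains to interpret the proposition in terms of stabilisers. The last step below is the standard commutator trick from the theory of subdirect products; see for instance \cite{BHMS}.

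\begin{proof}[Proof of Theorem~\ref{thm:Product}.]
Let $H$ be the stabiliser of the cell given by Proposition~\ref{prop:Cell}. Given a subset $A \subset [n]$, choose an escaping sequence for $G/H$, possibly empty, of maximal length among those with entries in $A$. Let $J(A) \subset A$ denote the set of its entries. Then $|J(A)| \leq d$ and, by maximality and Fact~\ref{fact:Escaping},
\begin{equation}\label{eq:Tied}
G_i \cap G_{J(A)}H \text{ has finite index in $G_i$ for every } i \in A \setminus J(A).
\end{equation}
The set $J:=J([n])$ satisfies (i).

\medskip \noindent
Next, set $J':= J([n] \setminus J)$. The sets $J$ and $J'$ are disjoint and $|J \cup J'| \leq 2d$. Fix an index $i \notin J \cup J'$. According to~\eqref{eq:Tied}, the subgroup
$$L_i:= G_i \cap G_JH \cap G_{J'}H$$
has finite index in $G_i$. Given $a,b \in L_i$, there exist $u \in G_J$ and $v \in G_{J'}$ such that $ua$ and $vb$ belong to $H$. The three subgroups $G_i$, $G_J$, $G_{J'}$ pairwise commute, so
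$$[a,b]=[ua,vb] \in H.$$
Thus $[L_i,L_i] \leq H$, which proves (ii).
\end{proof}

\begin{remark}\label{rem:Sharp}
The number of exceptional indices in (ii) must grow with $d$, since a product of $d$ non-abelian free groups acts freely on a product of $d$ trees. Commutator subgroups cannot be avoided, since $\mathbb{Z}^n$ acts on a line with every factor acting freely. Finite generation is necessary too: a product of copies of the finitary alternating group on $\mathbb{N}$ is countable and locally finite, so it acts on a tree with finite stabilisers.
\end{remark}

\section{Lower bounds on heights}

\noindent
We now iterate Theorem~\ref{thm:Product} along the hierarchy. The general lower bound is proved in Section~\ref{section:Towers} and Theorem~\ref{thm:Square} in Section~\ref{section:Square}. Section~\ref{section:Applications} contains the examples.

\subsection{Towers of commuting subgroups}\label{section:Towers}

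\begin{definition}
The classes of groups $\T_\alpha$ are defined by transfinite induction:
\begin{itemize}
	\item $\T_0$ is the class of infinite groups;
	\item $G \in \T_{\alpha+1}$ if, for every $m \geq 1$, $G$ contains a direct product of $m$ finitely generated groups from $\T_\alpha$;
	\item $\T_\lambda:= \bigcap_{\alpha< \lambda} \T_\alpha$ for every limit ordinal $\lambda$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:Height}
For every ordinal $\alpha$, no group in $\T_\alpha$ belongs to $\Hn{\alpha}$.
\end{thm}

\noindent
Theorem~\ref{thm:Product} only controls commutator subgroups of finite-index subgroups, so we have to check that $\T_\alpha$ survives these two operations. Finite index causes no difficulty.

\begin{fact}\label{fact:Closure}
The class $\T_\alpha$ is closed under passing to overgroups and to finite-index subgroups. Moreover, $\T_\alpha \subset \T_\beta$ whenever $\beta \leq \alpha$.
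\end{fact}

\noindent
Closure under overgroups is clear, and it implies that $\T_{\alpha+1} \subset \T_\alpha$. Closure under finite-index subgroups follows by induction on $\alpha$, because a finite-index subgroup of a direct product contains a product of finite-index subgroups of the factors. For commutator subgroups, we use the following observation.

\begin{lemma}\label{lem:Untwist}
Let $L$ be a finitely generated group whose abelianisation has torsion-free rank $r$. If $L$ contains a direct product $A_1 \times \cdots \times A_{r+1}$, then some $A_i$ has a finite-index subgroup that embeds into $[L,L]$.
\end{lemma}

\begin{proof}
Let $\varphi$ denote the abelianisation map of $L$. Let $i \geq 1$ be maximal such that there exist $t_1 \in A_1, \ldots, t_{i-1} \in A_{i-1}$ whose images under $\varphi$ are linearly independent over $\mathbb{Z}$. Necessarily, $i \leq r+1$. The subgroup $T:= \langle t_1, \ldots, t_{i-1} \rangle$ is abelian and $\varphi$ is injective on $T$. By maximality of $i$, every element of $\varphi(A_i)$ has a non-zero multiple in $\varphi(T)$. As $\varphi(A_i)$ is a finitely generated abelian group, the subgroup
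$$B:= A_i \cap \varphi^{-1}(\varphi(T))$$
has finite index in $A_i$. Let $\theta : B \to T$ be the unique morphism satisfying $\varphi \circ \theta = \varphi$ on $B$. Since $T$ is abelian and commutes with $A_i$, the map $b \mapsto b\,\theta(b)^{-1}$ is a morphism $B \to L$. It is injective because $A_i \cap T= \{1\}$, and its image lies in $\ker(\varphi)=[L,L]$.
\end{proof}

\begin{lemma}\label{lem:Derived}
Let $\alpha \geq 1$. If $L \in \T_\alpha$ is finitely generated, then $[L,L] \in \T_\alpha$.
\end{lemma}

\begin{proof}
First, assume that $\alpha= \beta+1$. Fix an $m \geq 1$ and let $r$ be as in Lemma~\ref{lem:Untwist}. The group $L$ contains a direct product $A_1 \times \cdots \times A_{r+1}$ where each $A_i$ is itself a direct product of $m$ finitely generated groups from $\T_\beta$. By Lemma~\ref{lem:Untwist}, $[L,L]$ contains a copy of a finite-index subgroup of some $A_i$. So it contains a direct product of finite-index subgroups of the $m$ factors of $A_i$. These subgroups are finitely generated, and they belong to $\T_\beta$ by Fact~\ref{fact:Closure}. Hence $[L,L] \in \T_{\beta+1}$.

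\medskip \noindent
Next, assume that $\alpha$ is a limit ordinal. For every $\beta<\alpha$, we have $L \in \T_{\beta+1}$, hence $[L,L] \in \T_{\beta+1} \subset \T_\beta$ by the first case. Thus $[L,L] \in \T_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Height}.]
We argue by induction on $\alpha$. The case $\alpha=0$ and the limit case follow from the definitions. Assume for contradiction that some group belongs to both $\T_{\beta+1}$ and $\Hn{\beta+1}$. It acts on a contractible complex, of finite dimension $d$, with cell-stabilisers in $\Hn{\beta}$. It also contains a direct product $G=G_1 \times \cdots \times G_{2d+1}$ of finitely generated groups from $\T_\beta$. Let $H \leq G$ be the cell-stabiliser given by Theorem~\ref{thm:Product}. Notice that $H \in \Hn{\beta}$.

\medskip \noindent
If $\beta=0$, then $H$ is finite. By Theorem~\ref{thm:Product}(i), there are a set $J$ and an index $i \notin J$ such that $G_i \cap G_JH$ has finite index in $G_i$. This subgroup lies in the projection of $H$ to $G_i$, so $G_i$ is finite. This contradicts $G_i \in \T_0$.

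\medskip \noindent
If $\beta \geq 1$, Theorem~\ref{thm:Product}(ii) provides a finite-index subgroup $L$ of some $G_i$ such that $[L,L] \leq H$. Then $[L,L] \in \Hn{\beta}$. On the other hand, $[L,L] \in \T_\beta$ by Fact~\ref{fact:Closure} and Lemma~\ref{lem:Derived}. This contradicts our induction hypothesis.
\end{proof}

\begin{cor}\label{cor:Class}
Let $\mathfrak{C}$ be a class of infinite finitely generated groups. If every group in $\mathfrak{C}$ contains a direct product of two groups from $\mathfrak{C}$, then no group in $\mathfrak{C}$ belongs to $\LHF$.
\end{cor}

\begin{proof}
For every $m \geq 1$, each group in $\mathfrak{C}$ contains a direct product of $m$ groups from $\mathfrak{C}$. By induction, $\mathfrak{C} \subset \T_\alpha$ for every ordinal $\alpha$. So $\mathfrak{C}$ is disjoint from $\HF$ by Theorem~\ref{thm:Height}, and from $\LHF$ by finite generation.
\end{proof}

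\subsection{Groups containing their own square}\label{section:Square}

\noindent
Corollary~\ref{cor:Class} already contains the last assertion of Theorem~\ref{thm:Square}. In order to find a copy of the whole group inside a stabiliser, we need one more lemma.

\begin{lemma}\label{lem:FiniteIndex}
Let $G$ be a finitely generated group containing a copy of $G \times G$. Every finite-index subgroup of $G$ contains a copy of $G$.
\end{lemma}

\begin{proof}
It suffices to consider the kernel of a morphism $\pi$ from $G$ to a finite group $Q$. Set $e:=|Q|$. As $G$ is finitely generated, the number $h$ of morphisms $G \to Q$ is finite. Fix an embedding of $G^{he}$ into $G$. Among the $he$ factors, we can find $e$ on which $\pi$ induces the same morphism $\psi : G \to Q$. The diagonal of these $e$ factors is a copy of $G$, and $\pi$ sends $(g, \ldots, g)$ to $\psi(g)^e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Square}.]
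Let $X$ be an acyclic $G$-complex of dimension $d$. Applying Theorem~\ref{thm:Product} to a copy of $G^{2d+1}$ in $G$, we find a subgroup $L$, of finite index in a copy of $G$, such that $[L,L]$ fixes a cell. By Lemma~\ref{lem:FiniteIndex}, $L$ contains a copy of $G$, hence a copy of $G^m$ for every $m \geq 1$. Since $L$ is finitely generated, Lemma~\ref{lem:Untwist} shows that $[L,L]$ contains a copy of a finite-index subgroup of $G$. By Lemma~\ref{lem:FiniteIndex} again, $[L,L]$ contains a copy of $G$, as desired.

\medskip \noindent
Finally, $G$ is infinite, being non-trivial and containing its square. So $G \notin \LHF$ by Corollary~\ref{cor:Class}.
\end{proof}

\begin{remark}
The hierarchy can be started from any subgroup-closed class $\mathfrak{X}$ instead of the class of finite groups. By induction on the height, Theorem~\ref{thm:Square} shows that a finitely generated group containing its square belongs to $\mathbf{H}\mathfrak{X}$ only if it already belongs to $\mathfrak{X}$.
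\end{remark}

\subsection{Applications}\label{section:Applications}

\noindent
We begin with groups acting on rooted trees. The \emph{Basilica group} $\mathcal{B}_2$ is the group of automorphisms of the binary rooted tree generated by $a=(1,b)$ and $b=(1,a)\tau$, where $\tau$ exchanges the two maximal subtrees. It is residually finite, torsion-free \cite{GZ}, and amenable \cite{BV}. For every prime $p$, an analogous group $\mathcal{B}_p$ acting on the $p$-ary tree is defined in \cite{DFNT}.

\begin{cor}\label{cor:Basilica}
For every prime $p$, the group $\mathcal{B}_p$ does not belong to $\LHF$.
\end{cor}

\begin{proof}
Let $D$ denote the commutator subgroup of $\mathcal{B}_p$, which is non-trivial. The group $\mathcal{B}_p$ is weakly regular branch over $D$, which means in particular that $D$ contains a copy of $D^p$; see \cite{GZ} for $p=2$ and \cite[Theorem~3.5]{DFNT} in general. Moreover, $D$ is finitely generated; see \cite[Proposition~4.7]{Fra} for $p=2$ and \cite[Lemma~5.1]{DR} in general. So Theorem~\ref{thm:Square} applies to $D$.
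\end{proof}

\noindent
Let $G$ be a group of automorphisms of a locally finite rooted tree in which every vertex has at least two children. The \emph{rigid stabiliser} $\mathrm{rist}(v)$ of a vertex $v$ consists of the elements of $G$ that fix every vertex outside the subtree rooted at $v$. The group $G$ is \emph{weakly branch} if it is transitive on each level and all its rigid stabilisers are non-trivial.

\begin{cor}\label{cor:WeaklyBranch}
A weakly branch group all of whose rigid vertex-stabilisers are finitely generated does not belong to $\LHF$.
\end{cor}

\begin{proof}
If $u$ and $w$ are two children of $v$, then $\mathrm{rist}(v)$ contains $\mathrm{rist}(u) \times \mathrm{rist}(w)$. By iterating, we see that every rigid stabiliser is infinite. So Corollary~\ref{cor:Class} applies to the class of the rigid stabilisers.
\end{proof}

\noindent
Next, we turn to groups that do belong to the hierarchy. Set $W_1:= \mathbb{Z}$ and $W_{n+1}:= W_n \wr \mathbb{Z}$ for every $n \geq 1$. The group $W_n$ is finitely generated, torsion-free, and soluble of derived length $n$.

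\begin{cor}\label{cor:Wreath}
For every $n \geq 1$, the group $W_n$ has height $n$ and the direct sum $\bigoplus_{\mathbb{N}} W_n$ has height $n+1$.
\end{cor}

\begin{proof}
We have $W_1 \in \T_0$. If $W_n \in \T_{n-1}$, then $\bigoplus_{\mathbb{N}} W_n \in \T_n$, hence $W_{n+1} \in \T_n$. So Theorem~\ref{thm:Height} shows, for every $n \geq 1$, that $W_n \notin \Hn{n-1}$ and $\bigoplus_{\mathbb{N}} W_n \notin \Hn{n}$.

\medskip \noindent
Conversely, by \cite[Proposition~2.7]{JKL}, every finitely generated soluble group of derived length $n$ belongs to $\Hn{n}$. Hence $W_n \in \Hn{n}$. Since $\bigoplus_{\mathbb{N}} W_n$ is a subgroup of $W_{n+1}$, it belongs to $\Hn{n+1}$.
\end{proof}

\begin{cor}\label{cor:EA}
For every countable ordinal $\alpha$, there exists a countable elementary amenable group of height $\alpha+1$.
\end{cor}

\begin{proof}
Every countable elementary amenable group embeds into a finitely generated elementary amenable group \cite{OO}. We use this in order to construct countable elementary amenable groups $A_\alpha \in \T_\alpha$ by induction. Set $A_0:= \mathbb{Z}$. Given $A_\alpha$, embed it into a finitely generated elementary amenable group $B$ and set $A_{\alpha+1}:= \bigoplus_{\mathbb{N}} B$. For a countable limit ordinal $\lambda$, set $A_\lambda:= \bigoplus_{\alpha<\lambda} A_\alpha$.

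\medskip \noindent
The group $A_\alpha$ belongs to $\HF$, but not to $\Hn{\alpha}$ by Theorem~\ref{thm:Height}. Among the subgroups of $A_\alpha$ that are not in $\Hn{\alpha}$, choose one, say $A$, of minimal height. Then $A$ acts on a finite-dimensional contractible complex whose cell-stabilisers have smaller height than $A$. By minimality, these stabilisers belong to $\Hn{\alpha}$. So $A$ has height $\alpha+1$.
\end{proof}

\section{Groups of homeomorphisms of the line}

\noindent
An increasing homeomorphism of $\mathbb{R}$ is \emph{piecewise projective} if $\mathbb{R}$ can be cut into finitely many intervals on each of which it coincides with a M\"obius transformation. In this section, we deduce Theorem~\ref{thm:PP} from the following statement.

\begin{prop}\label{prop:PP}
Let $G$ be a group of piecewise projective homeomorphisms of $\mathbb{R}$. If there is a finite-dimensional acyclic $G$-complex whose cell-stabilisers are elementary amenable, then $G$ is elementary amenable.
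\end{prop}

\noindent
As in the work of Brin and Squier \cite{BS}, commuting subgroups will be obtained by displacing supports. The support of a subgroup may have several components, and we need to displace a compact set in all of them at the same time. This is done in Section~\ref{section:Displacement}. The proposition is proved in Section~\ref{section:ProofPP}.

\subsection{Simultaneous displacement}\label{section:Displacement}

\begin{lemma}\label{lem:Displacement}
Let $G$ be a finitely generated group acting by increasing homeomorphisms on open intervals $U_1, \ldots, U_s$, with no global fixed point in any of them. For every compact subset $C \subset U_1 \sqcup \cdots \sqcup U_s$, there exists some $g \in G$ such that $gC \cap C = \emptyset$.
\end{lemma}

\noindent
We will choose $g$ at random. Let $\mu$ be the uniform probability measure on a finite symmetric generating set of $G$. A measure $\nu$ on a $G$-space is \emph{stationary} if $\nu= \sum_g \mu(g) \, g_\ast \nu$. The following result is due to Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. We include a proof for completeness.

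\begin{lemma}\label{lem:Stationary}
If $G$ acts on $\mathbb{R}$ by increasing homeomorphisms with no global fixed point, then there is no stationary probability measure on $\mathbb{R}$.
\end{lemma}

\begin{proof}
Assume that $\nu$ is such a measure and set $\phi(x):= \nu((-\infty,x])$. Because $\nu$ is stationary and $\mu$ is symmetric,
$$\sum_g \mu(g) \phi(gx)= \phi(x) \text{ for every } x, \quad \text{and} \quad \sum_g \mu(g) \int \phi(gx)^2 \, d\nu(x)= \int \phi^2 \, d\nu.$$
It follows that $\sum_g \mu(g) \int (\phi(gx)-\phi(x))^2 \, d\nu(x)=0$. So $\phi(gx)= \phi(x)$ for every generator $g$ and almost every $x$. Moreover, $G$ preserves the $\nu$-null sets, since $g_\ast \nu \leq \nu/\mu(g)$ for every generator $g$. Therefore, $\phi$ is constant on the orbit of almost every point. But every orbit is unbounded in both directions, as a finite supremum or infimum would be a global fixed point. This is impossible because $\phi$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$.
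\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Displacement}.]
For every $n \geq 1$, consider the symmetric probability measure $\mu_n:= \frac{1}{n} \sum_{j=1}^n \mu^{\ast j}$ on $G$. As there are only finitely many intervals, it suffices to show that, for every compact interval $[a,b]$ in some $U_i$,
\begin{equation}\label{eq:Return}
\mu_n \left( \{ g \in G \mid g[a,b] \cap [a,b] \neq \emptyset \} \right) \to 0 \text{ as } n \to + \infty.
\end{equation}
Identify $U_i$ with $\mathbb{R}$, and let $\nu_n$ denote the image of $\mu_n$ under $g \mapsto ga$. The measures $\nu_n$ and $\sum_g \mu(g) \, g_\ast \nu_n$ differ by at most $2/n$ in total variation. So every weak limit of a subsequence of $(\nu_n)$ on the compact space $[-\infty,+\infty]$ is stationary. The restriction of such a limit to $\mathbb{R}$ is stationary as well, hence zero by Lemma~\ref{lem:Stationary}. Consequently, $\nu_n([a,b]) \to 0$.

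\medskip \noindent
If $g[a,b]$ meets $[a,b]$, then one of these two intervals contains the left endpoint of the other, i.e.\ $ga \in [a,b]$ or $g^{-1}a \in [a,b]$. Since $\mu_n$ is symmetric, the probability in~\eqref{eq:Return} is at most $2\nu_n([a,b])$, which concludes the proof.
\end{proof}

\subsection{Proof of the characterisation}\label{section:ProofPP}

\begin{proof}[Proof of Proposition~\ref{prop:PP}.]
Let $d$ be the dimension of the complex. The class of elementary amenable groups is closed under subgroups, extensions, and directed unions. So we can assume that $G$ is finitely generated, and it suffices to prove that every finitely generated subgroup $A$ of the second derived subgroup $G''$ is elementary amenable.

\medskip \noindent
A non-trivial M\"obius transformation has at most two fixed points, so the support of each generator of $G$ is a finite union of open intervals. Hence the complement of the fixed-point set of $G$ has finitely many components $U_1, \ldots, U_s$, and each of them is $G$-invariant. Let $e$ be an endpoint, possibly infinite, of some $U_i$. The one-sided germ at $e$ of an element of $G$ is the germ of a M\"obius transformation fixing $e$, and these transformations form a metabelian group. Therefore, every element of $G''$ is the identity near both ends of each $U_i$. As $A$ is finitely generated, it is supported in a compact subset $C$ of $U_1 \sqcup \cdots \sqcup U_s$.

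\medskip \noindent
Set $g_0:=1$. Given $g_0, \ldots, g_j$, Lemma~\ref{lem:Displacement} provides an element $g_{j+1}$ that moves the compact set $g_0C \cup \cdots \cup g_jC$ off itself. The sets $g_0C, \ldots, g_{2d}C$ are then pairwise disjoint, so the conjugates $g_jAg_j^{-1}$, $0 \leq j \leq 2d$, generate their direct product. According to Theorem~\ref{thm:Product}, one of these conjugates has a finite-index subgroup $L$ such that $[L,L]$ fixes a cell. Thus $[L,L]$ is elementary amenable, and so are $L$ and $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PP}.]
Elementary amenable groups belong to $\LHF$. Conversely, Proposition~\ref{prop:PP} shows, by induction on $\alpha$, that every group of piecewise projective homeomorphisms in $\Hn{\alpha}$ is elementary amenable. A group of piecewise projective homeomorphisms in $\LHF$ is therefore a directed union of elementary amenable groups, and so it is elementary amenable.
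\end{proof}

\section{Final comments and questions}

\noindent
We conclude with the limits of our results and with some questions that they leave open.

\paragraph{The number of exceptional factors.} By Remark~\ref{rem:Sharp}, the bound $2d$ in Theorem~\ref{thmIntro:Product} is optimal up to a factor of two. The loss comes from the commutator trick, which uses two disjoint escaping sequences.

\begin{question}
Does Theorem~\ref{thmIntro:Product} hold with $d$ instead of $2d$?
\end{question}

\paragraph{Amenable groups.} Corollary~\ref{cor:WeaklyBranch} does not decide the case of every weakly branch group, and some hypothesis is necessary: the group of finitary automorphisms of the binary tree is weakly branch and locally finite, so it has height $1$. The classes $\T_\alpha$ with $\alpha \geq 1$ also say nothing about groups without large products of infinite finitely generated subgroups. In particular, we do not know how far Theorem~\ref{thm:PP} extends among amenable groups.

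\begin{question}
Is every amenable group in $\HF$ elementary amenable? Does $\HF$ contain a group of intermediate growth?
\end{question}

\paragraph{Soluble groups.} The groups $W_n$ have the largest height allowed by their derived length because they contain many commuting subgroups. Free soluble groups have few of them, so computing their heights seems to require another idea.

\begin{question}
Are the heights of the finitely generated free soluble groups bounded?
\end{question}

\end{document}
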